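\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand\M{\overline M}
\newcommand\Q{\mathbb Q}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{Length bounds for tautological rings via an extremal stable graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Faber and Pandharipande bounded the lengths of the representations of the
symmetric group on the tautological rings of $\M_{g,n}$, $M^c_{g,n}$, and
$M^{rt}_{g,n}$. We obtain all of their bounds at once by counting the legs
of a single extremal stable graph in two ways. We also detect their
non-tautological classes on $\M_{2,21}$ by one transverse intersection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Relabelling the markings of a stable curve makes the tautological group
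$R^k(\M_{g,n})$ a representation of the symmetric group $\Sigma_n$.
Faber and Pandharipande \cite[Section 4]{FP} proved that the partitions
which occur have at most
$$\min\left(k+1,\ 3g-2+n-k,\ \left\lfloor\tfrac{2g-1+n}{2}\right\rfloor\right)$$
parts, with stronger bounds for curves of compact type and for curves with
rational tails. A class which generates a longer representation is
therefore not tautological. The purpose of this note is to give a simpler
proof of the full result, stated below as Theorem \ref{main}.

\subsection{Representation theory}
The proof in \cite{FP} has four stages. Genus 0 is settled by Keel's
isomorphism between Chow groups and cohomology, together with Poincar\'e
duality. Rational tails and compact type are then treated in turn, by
cutting rational trees out of a graph and applying a formula for the length
of an induced representation, derived from Young's rule. An induction on
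the genus gives the stable case.

We argue instead as follows. A partition with $r$ parts provides a linear
function on $R^k(\M_{g,n})$ which is alternating in $r$ markings. Among the
standard generators on which the function does not vanish, we choose an
extremal one. The cross-ratio relation restricts where the $r$ legs can lie
on its graph, and two counts of these legs give every bound for all three
moduli spaces. Duality, induced representations, and induction on the genus
are not needed, and genus 0 is not a separate case.

We keep two earlier results on which \cite{FP} also relies: the additive
generators of \cite{GP} and the boundary expression for monomials of high
degree of \cite{FPrel}. They are quoted in Section \ref{taut} and are not
reproved. Neither concerns the symmetric group. Some input of the second
kind is unavoidable, since the case $n=1$ of Theorem \ref{main} includes
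Looijenga's vanishing \cite{L} of $R^k(M_{g,1})$ for $k\ge g$.

The first of our two counts, by exponents of $\psi$ classes, is essentially
the one in \cite{FP}. Ordering trees and rewriting them by the cross-ratio
relation is familiar from the construction of bases for the
hypercommutative operad, see \cite{D}. Tosteson \cite{T} applies the same
relation to adjacent trivalent vertices and obtains weaker length bounds
valid for all of the homology of $\M_{g,n}$. The new step here is
Proposition \ref{ext}(c), where the relation is played against the
alternating symmetry.

\subsection{Boundary geometry}
A second result of \cite{FP} is that two classes on $\M_{2,21}$, built from
the diagonal of $\M_{1,11}$, are not tautological. The proof there uses the
self-intersection of a boundary divisor and a boundary expression for a
$\psi$ class in genus 1. In Section \ref{bg}, which is independent of
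Section \ref{rt}, we avoid both by restricting to a different divisor.

\section{Tautological classes}\label{taut}

\subsection{Strata}
We work over $\mathbb C$, take Chow groups with $\Q$-coefficients, and
assume $2g-2+n>0$.

Consider a stable graph of genus $g$ with $n$ legs, vertex set $V$, and
edge set $E$. A {\em flag} is a leg or a half of an edge. A vertex $v$ has
genus $g(v)$ and carries $n(v)$ flags. We call $v$ {\em rational} if
$g(v)=0$. A {\em decorated graph} $A$ is a stable graph with a monomial
$\theta_v$ in the $\psi$ classes and $\kappa_1,\kappa_2,\ldots$ on
$\M_{g(v),n(v)}$ at each vertex. Push-forward of $\prod_v\theta_v$ by the
gluing map defines a class
$$[A]\in R^k(\M_{g,n}),\qquad k=|E|+\sum_v\deg\theta_v\,.$$
For fixed $g$, $n$, and $k$ there are finitely many decorated graphs.
By \cite[Appendix A]{GP}, their classes span $R^k(\M_{g,n})$.

The groups $R^k(M^c_{g,n})$ and $R^k(M^{rt}_{g,n})$ are the images of
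$R^k(\M_{g,n})$ under restriction to the open sets of curves of compact
type and of curves with rational tails. Let
$$h=|E|-|V|+1,\qquad p=\#\{v\in V \mid g(v)>0\}.$$
The image of the gluing map meets $M^c_{g,n}$ only if $h=0$, and meets
$M^{rt}_{g,n}$ only if $h=0$ and $p\le1$. Otherwise, the corresponding
restriction of $[A]$ is zero.

\subsection{Relations}
We use two types of relations. Either may be inserted at a vertex of a
decorated graph by push-forward.

\begin{enumerate}
\item[(R1)] A monomial in the $\psi$ and $\kappa$ classes on $\M_{g,n}$ of
degree at least $\max(g,1)$ is a linear combination of classes of decorated
graphs with at least one edge.

\vspace{5pt}
\item[(R2)] For distinct elements $a,b,c,z$ of a finite set $F$,
$$\sum_{\substack{a,b\in I\\ c,z\notin I}}D_I\ =
\sum_{\substack{b,c\in I\\ a,z\notin I}}D_I\ \in A^1(\M_{0,F}),$$
where $D_I$ is the boundary divisor separating $I\subset F$ from its
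complement.
\end{enumerate}

\noindent
Statement (R1) is \cite[Proposition 2]{FPrel}, the strong form of the
vanishing of Getzler and Ionel. Another proof is given in \cite{CGJZ}.
Statement (R2) is the cross-ratio (or WDVV) relation: its two sides are
fibers of the forgetful map $\M_{0,F}\to\M_{0,\{a,b,c,z\}}\cong\mathbb P^1$.

\section{Representation theory}\label{rt}

\subsection{Length bounds}
For a representation $W$ of $\Sigma_n$, we write $\ell(W)\le N$ if every
irreducible constituent of $W$ corresponds to a partition with at most $N$
parts. The condition is empty when $W=0$.

\begin{thm}[Faber--Pandharipande]\label{main}
For all $k$,
\begin{enumerate}
\item[(i)] $\ \ell(R^k(\M_{g,n}))\le
\min\left(k+1,\ 3g-2+n-k,\ \left\lfloor\tfrac{2g-1+n}{2}\right\rfloor\right)$,
\vspace{5pt}
\item[(ii)] $\ \ell(R^k(M^c_{g,n}))\le\min(k+1,\ 2g-2+n-k)$,
\vspace{5pt}
\item[(iii)] $\ \ell(R^k(M^{rt}_{g,n}))\le\min(k+1,\ g-1+n-k)$.
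\end{enumerate}
\end{thm}

\subsection{An extremal graph}
Let $W$ be one of the three groups in Theorem \ref{main}, and suppose a
partition with $r$ parts occurs in $W$. Its diagram contains a column of
height $r$. By the branching rule, the restriction of $W$ to
$\Sigma_r\subset\Sigma_n$ has the sign representation as a summand.
Projecting to the summand, we obtain a nonzero linear function
$$\phi: R^k(\M_{g,n})\to W\to\Q$$
which changes sign when two of the markings $1,\ldots,r$ are exchanged.
We call the legs $1,\ldots,r$ {\em alternating}.

A {\em rooted graph} is a decorated graph with a chosen spanning tree $T$
and a chosen vertex, the root. Every other vertex has a {\em parent}, the
next vertex on the path in $T$ to the root. A vertex lies {\em below} an
edge $e$ of $T$ if that path passes through $e$. A flag is {\em loose} if
it is not half of an edge of $T$. We assign masses $m$ by two rules:
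\begin{enumerate}
\item[$\bullet$] An alternating leg has mass 1, any other loose flag has
mass 2, and a vertex $v$ has mass $2g(v)$.
\item[$\bullet$] The mass of an edge $e$ of $T$, and of each of its halves,
is the total mass of the vertices below $e$ and of their loose flags.
\end{enumerate}
Below any edge of $T$ there is a vertex without children. By stability, it
has positive genus or at least two loose flags. Hence,
\begin{equation}\label{light}
m(f)\ge2\quad\text{for every flag $f$ other than an alternating leg.}
\end{equation}
The {\em weight} of a rooted graph is the sum of the masses of the edges
of~$T$.

Among the rooted graphs $A$ with $\phi[A]\ne0$, keep those with the most
edges. Among these, fix one of the greatest weight.

\begin{prop}\label{ext}
The graph $A$ has the following properties.
\begin{enumerate}
\item[(a)] The alternating legs at any one vertex carry distinct powers
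of~$\psi$.
\item[(b)] We have $\theta_v=1$ if $g(v)=0$, and $\deg\theta_v\le g(v)-1$
if $g(v)>0$.
\item[(c)] A trivalent rational vertex with an alternating leg does not
have a rational parent.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) fails, $[A]$ is fixed by the exchange of two alternating legs.
If (b) fails, (R1) expresses $[A]$ by graphs with more edges. In both cases
$\phi[A]=0$, a contradiction.

Suppose (c) fails for a vertex $w$, joined to its parent $u$ by the edge
$e$ of $T$. By (b), $\theta_u=\theta_w=1$. Let $F$ be the set of flags at
$u$ and $w$ other than the halves of $e$. Let $a,b\in F$ be the flags at
$w$, with $a$ an alternating leg. Choose distinct flags $c,z\in F$ at $u$.
If $u$ is not the root, take $z$ to be the flag leading in $T$ to the
parent of $u$.

For $I\subset F\setminus\{z\}$ with $2\le|I|\le|F|-2$, let $A_I$ be obtained
from $A$ by attaching the flags of $I$ to $w$ and the other flags of $F$ to
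$u$. Thus $A=A_{\{a,b\}}$. The edges of $T$ still form a spanning tree of
$A_I$, and we keep the same root, so $u$ is still the parent of $w$.
Contracting $e$ and inserting (R2) at the resulting vertex gives
\begin{equation}\label{cross}
\sum_{\substack{a,b\in I\\ c,z\notin I}}\phi[A_I]\ =
\sum_{\substack{b,c\in I\\ a,z\notin I}}\phi[A_I]\,.
\end{equation}
An edge of $T$ other than $e$ has $u$ and $w$ on the same side, so its mass
does not depend on $I$. The mass of $e$ in $A_I$ is $\sum_{f\in I}m(f)$.
By the maximality of the weight of $A$,
$$\phi[A_I]=0\qquad\text{whenever}\qquad\sum_{f\in I}m(f)>m(b)+1\,.$$
So the left side of \eqref{cross} is $\phi[A]$. On the right side, only
$I=\{b,c\}$ can contribute and, by \eqref{light}, only if $c$ is an
alternating leg. In that case, $A_{\{b,c\}}$ is $A$ with the alternating
legs $a$ and $c$ exchanged. The right side is therefore $0$ or $-\phi[A]$.
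Once again, $\phi[A]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We count the $r$ alternating legs of $A$ in two ways. Let
$d=\sum_v\deg\theta_v$, so $k=|E|+d$. Since $\sum_v g(v)=g-h$,
property (b) gives
\begin{equation}\label{deg}
0\le d\le g-h-p\,.
\end{equation}

\subsubsection{Counting by degrees}
By (a), a vertex $v$ carries at most $1+\deg\theta_v$ alternating legs.
Summing over the vertices,
\begin{equation}\label{one}
r\le|V|+d=k+1-h\,.
\end{equation}

\subsubsection{Counting by valences}
By (a) and (b), a rational vertex carries at most one alternating leg.
If the vertex is trivalent and is not the root, charge this leg to the
parent. Charge every other alternating leg to its own vertex. The number of
legs charged to a vertex $v$ other than the root is at most
$$n(v)-3\ \ \text{ if } g(v)=0,\qquad\quad n(v)-1\ \ \text{ if } g(v)>0.$$
Indeed, a rational vertex receives nothing from its children by (c), and
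keeps its own leg only if $n(v)\ge4$. At a vertex of positive genus, the
charged legs arrive through distinct flags, none of which leads to the
parent. At the root, both bounds hold after adding 1.

Now $\sum_v n(v)=n+2|E|$ and $|V|=|E|+1-h$, so
$$r\ \le\ 1+2p+\sum_v\big(n(v)-3\big)\ =\ n-2+3h+2p-|E|\,.$$
Substituting $|E|=k-d$ and using \eqref{deg}, we find
\begin{equation}\label{two}
r\le g-2+n-k+(2h+p)\,.
\end{equation}

\subsubsection{The bounds}
Inequality \eqref{one} gives $r\le k+1$ in all three cases.
Since $\phi$ factors through $W$, the image of $[A]$ in $W$ is not zero.
Hence $h=0$ in case (ii), while $h=0$ and $p\le1$ in case (iii).
As $h+p\le g$ by \eqref{deg}, the term $2h+p$ is at most
$$2g,\qquad g,\qquad 1$$
in cases (i), (ii), (iii) respectively. So \eqref{two} gives the second
bound in each case. Finally, the sum of \eqref{one} and \eqref{two} is
$$2r\le g-1+n+h+p\le 2g-1+n\,,$$
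which is the third bound in (i). \qed

\subsection{Sharpness}
Bergstr\"om and Minabe \cite{BM} have shown that (i) is sharp in genus 0.
In genus 2, a failure of sharpness is observed in \cite{FP}: the sign
representation is allowed by (i) in $R^2(\M_{2,3})$, but does not occur.

The extremal graph shows why. Suppose $g=k=2$ and $r=n=3$. Then
\eqref{deg}, \eqref{one}, and \eqref{two} force $h=0$, $p=2$, and $d=0$.
By (a) and stability, $A$ is a chain of vertices of genera $1,0,1$ with one
leg on each. Reflecting the chain exchanges two legs, so $\phi[A]=0$, a
contradiction.

\section{Boundary geometry}\label{bg}

\subsection{Diagonal classes}
Divide the markings of $\M_{2,21}$ into two sets $P,Q$ of size 10 and one
further marking $x$. Let
$$X=\M_{1,P\cup\{\star\}}\times\M_{1,Q\cup\{\bullet\}}
\cong\M_{1,11}\times\M_{1,11}\,,$$
with diagonal $\Delta\subset X$. Let $X_L$ and $X_R$ be obtained by adding
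the marking $x$ to the left and to the right factor. Forgetting $x$, and
gluing $\star$ to $\bullet$, define maps
$$X\xleftarrow{\ \pi_L\ }X_L\xrightarrow{\ \iota_L\ }\M_{2,21}\,,\qquad
X\xleftarrow{\ \pi_R\ }X_R\xrightarrow{\ \iota_R\ }\M_{2,21}\,.$$
The following result is from \cite[Section 5]{FP}.

\begin{thm}[Faber--Pandharipande]\label{diag}
Neither $\iota_{L*}\pi_L^*[\Delta]$ nor $\iota_{R*}\pi_R^*[\Delta]$ is
tautological in $H^*(\M_{2,21},\Q)$.
\end{thm}

As in \cite{FP}, we apply the criterion of Graber and Pandharipande
\cite{GP}: the pull-back of a tautological class by a gluing map is a sum
of products of tautological classes on the factors.

\subsection{Proof of Theorem \ref{diag}}
The maps $\iota_L$ and $\iota_R$ embed two distinct boundary divisors.
These meet transversely, along the locus where two curves of genus 1 are
joined by a rational bridge carrying only $x$. We have a fiber square
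$$\begin{CD}
X @>{s_L}>> X_L\\
@V{s_R}VV @VV{\iota_L}V\\
X_R @>{\iota_R}>> \M_{2,21}
\end{CD}$$
in which $s_L$ and $s_R$ are the sections of $\pi_L$ and $\pi_R$ given by
$\star$ and $\bullet$. Therefore,
$$\pi_{R*}\,\iota_R^*\big(\iota_{L*}\pi_L^*[\Delta]\big)
=\pi_{R*}s_{R*}\,s_L^*\pi_L^*[\Delta]=[\Delta]\,.$$
If $\iota_{L*}\pi_L^*[\Delta]$ were tautological, the K\"unneth components
of the left side would have even degree in each factor. But the cusp form
of weight 12 shows $H^{11}(\M_{1,11},\Q)\ne0$, see \cite{GP}, so $[\Delta]$
has a nonzero component in $H^{11}\otimes H^{11}$. Exchanging $L$ and $R$
proves the claim for the second class. \qed

\end{document}
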